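\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Minors, SAGBI Bases and Toric Degeneration\\
of Spherical $\SP(2n,\C)$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract.} Let $G=\SP(2n,\C)$ and let
$X\subset\PP(V)$ be a horospherical $G$-variety. We give an
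elementary proof of K.~Kaveh's theorem that the homogeneous
coordinate ring of $X$ has a SAGBI basis, with initial terms
described by the Newton polytope $\Delta(X)$. The ring is embedded
in a Laurent polynomial algebra by restricting functions to the
dense Borel orbit. The theorem of A.~Okounkov on which the original
proof rests is proved here, by expanding a minor along one column
and one row. The argument applies directly to every spherical
$G$-variety, and degenerates it to the toric variety of
$\Delta(X)$ in a single flat family.}

\tableofcontents

\section{Introduction}
Let $G=\SP(2n,\C)$, let $V$ be a finite dimensional $G$-module, and
let $X\subset\PP(V)$ be a closed, normal, $G$-stable subvariety with
homogeneous coordinate ring $R$. One calls $X$ {\it spherical} if it
contains a dense orbit of a Borel subgroup, and {\it horospherical}
if, in addition, a maximal unipotent subgroup fixes a point of the
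dense $G$-orbit. Placing over each point $\lambda$ of the moment
polytope the Gelfand-Cetlin polytope $\Delta_\lambda$, one obtains
the {\it Newton polytope} $\Delta(X)$ of Okounkov \cite{Ok2}.

Kaveh \cite[Theorem 6.1]{Ka1} showed that for horospherical $X$ the
ring $R$ embeds in a Laurent polynomial algebra and has a SAGBI basis
there. He identified its initial terms, up to a unimodular change of
coordinates, with the integral points of the cone over $\Delta(X)$,
and deduced that spherical $G$-varieties degenerate to toric
varieties. In this paper we give a short proof of these results, with
the same embedding, term order and polytope (Theorem \ref{thm-main}
and Corollary \ref{cor-main}). The proof also shows that the basis
can be taken to consist of linear forms, and it gives a SAGBI basis
for every spherical $X$.

One point of the original statement needs care. It takes for granted
that the highest weights of $R$ fill up the lattice points of a cone.
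This holds when $X$ is projectively normal, but not always. We
compute the initial terms without this assumption. The answer is
Kaveh's whenever the assumption holds, and in all large degrees
otherwise. Remark \ref{rem-compare} shows that no more is true.

Toric degenerations of flag varieties go back to Gonciulea and
Lakshmibai \cite{GL}. For $\GL(n,\C)$, Kogan and Miller \cite{KM}
related them to Gelfand-Cetlin polytopes through the initial terms of
minors. Kaveh's results were extended to all reductive groups by
Alexeev and Brion \cite{AB}, following Caldero \cite{Ca}, and by
Kaveh \cite{Ka2}. These extensions depend on canonical bases and
their string parametrizations. For symplectic flag varieties, Kim
\cite{Kim} obtains a Gelfand-Cetlin degeneration from standard
monomial theory. Makedonskyi and Makhlin \cite{MM} obtain one, among
many others, using pipe dreams and an intermediate degeneration to a
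Schubert variety of type A.

The difficult part of \cite{Ka1} is quoted there without proof. It is
Okounkov's theorem \cite{Ok1} that the initial terms of an
irreducible $G$-module correspond to the integral points of
$\Delta_\lambda$. We prove it as follows. Each Gelfand-Cetlin pattern
of zeros and ones is the initial term of a minor (Lemma
\ref{lem-minors}). Each integral pattern is a sum of such patterns.
There are no other initial terms, by a count of dimensions. This plan
is a known one. The closest model is Kiritchenko's computation
\cite{Ki} for a different term order, which leads to the
Feigin-Fourier-Littelmann-Vinberg polytope instead of
$\Delta_\lambda$. What we add is Lemma \ref{lem-minors}, which
carries the plan out for Okounkov's order. (We know \cite{Ok1} only
through later accounts of it, and cannot exclude that it contains a
related computation.)

The rest of the proof is the single formula (\ref{equ-Psi}). It takes
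the place of the theorems of Popov \cite{Po} on Cartan multiplication
and horospherical contraction, and of the theorem of Brion on the
decomposition of $R$, which are used in \cite{Ka1}. For horospherical
varieties the idea goes back to Vinberg and Popov \cite{VP}.
Comparing highest weights first, for general spherical varieties, is
also done in \cite{AB,Ka2}. Beyond basic highest weight theory, the
only representation theory needed for Kaveh's theorem is the
Borel-Weil theorem and Weyl's dimension formula.

Section \ref{sec-SAGBI} fixes the terminology of SAGBI bases, and
Section \ref{sec-ring} constructs the embedding. Section
\ref{sec-polytope} is about patterns and the Newton polytope.
Okounkov's theorem is proved in Section \ref{sec-initial}, and the
main results in Section \ref{sec-main}.

\section{SAGBI bases}\label{sec-SAGBI}
We work in an algebra
$A=\C[x_1,\ldots,x_d,y_1^{\pm1},\ldots,y_n^{\pm1},t]$ and identify
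monomials with their exponents. A {\it term order} is a total order
on monomials that respects multiplication. For $f\neq0$ let $\In(f)$
be the largest monomial of $f$, so that $\In(fg)=\In(f)\In(g)$. For a
subspace $W$ let $\In(W)=\{\In(f)\mid 0\neq f\in W\}$. If $W$ is
finite dimensional, Gaussian elimination gives
\begin{equation}\label{equ-dim}
\#\In(W)=\dim W.
\end{equation}

\begin{Def}[see \cite{Re}]
Elements $f_1,\ldots,f_N$ of a subalgebra $R\subset A$ form a
{\it SAGBI basis} if the $\In(f_i)$ generate the semi-group $\In(R)$
and subduction always terminates. Here {\it subduction} is the
process of repeatedly cancelling the initial term of an element of
$R$ against a scalar multiple of a product of the $f_i$.
\end{Def}

\begin{Rem}\label{rem-subduction}
Our orders will compare the exponents of $t$ first, and our
subalgebras will be graded by $t$ with finite dimensional pieces.
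Then only finitely many elements of $\In(R)$ lie below a given one,
so termination is automatic.
\end{Rem}

\section{Homogeneous coordinate ring and the dense Borel orbit}
\label{sec-ring}
We realize $G$ as the group of the form
$\sum_{j=1}^n(a_jb_{2n+1-j}-a_{2n+1-j}b_j)$ on $\C^{2n}$. It is
closed under transposition. Let $B$ and $B_-$ be its upper and lower
triangular subgroups, $U$ and $U_-$ their unipotent radicals, and $T$
the torus of matrices
$y=\mathrm{diag}(y_1,\ldots,y_n,y_n^{-1},\ldots,y_1^{-1})$. The
entries $x_{ij}=u_{ij}$ of $u\in U$ with $i<j$ and $i+j\leq 2n+1$
identify $U$ with an affine space of dimension $d=n^2$. From now on
$A=\C[U\times T][t]$.

Dominant weights are integer vectors
$\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$. By the Borel-Weil
theorem, the space
$$F_\lambda=\{f\in\C[G]\mid f(gb)=\lambda(b)^{-1}f(g)
\text{ for all } b\in B_-\},$$
with $G$ acting by left translation, is the irreducible module
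$V_\lambda$ of highest weight $\lambda$. Let
$E_\lambda\subset\C[U]$ be its restriction to $U$. As $UB_-$ is dense
in $G$, the restriction map $F_\lambda\to E_\lambda$ is bijective.
Clearly $E_\lambda E_\mu\subset E_{\lambda+\mu}$.

Let $X\subset\PP(V)$ be spherical, with homogeneous coordinate ring
$R=\bigoplus R_k$. Choose $v\in V$ such that $B[v]$ is dense in $X$.
When $X$ is horospherical we take for $[v]$ a point of the dense
$G$-orbit fixed by $U_-$. Then $B[v]=BU_-[v]$ is indeed dense, and
$U_-v=v$ because $U_-$ has no nontrivial characters. Define
\begin{equation}\label{equ-Psi}
\Psi:R\to A,\qquad \Psi(f)(u,y,t)=f(t\,uy^{-1}v).
\end{equation}
This is a homomorphism of algebras. It is injective, since the points
$t\,uy^{-1}v$ are dense in the cone over $X$.

\begin{Prop}\label{prop-Psi}
Let $W\subset R_k$ be an irreducible submodule of highest weight
$\lambda$. There is a linear bijection $\phi:W\to E_\lambda$ such
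that
$$\Psi(f)=t^ky^\lambda\phi(f)+
\sum_{\mu<\lambda}t^ky^\mu f_\mu\qquad(f\in W),$$
where $f_\mu\in\C[U]$ and $<$ is the lexicographic order on $\Z^n$.
A highest weight vector is sent to a nonzero multiple of
$t^ky^\lambda$. If $X$ is horospherical, all the $f_\mu$ vanish.
\end{Prop}
\begin{proof}
Let $\varepsilon_\mu(f)$ be the value at $v$ of the component of
weight $\mu$ of $f\in W$. Then
$$f(uy^{-1}v)=(yu^{-1}f)(v)=\sum_\mu y^\mu\varepsilon_\mu(u^{-1}f).$$
Only weights $\mu\leq\lambda$ occur, because positive roots are
lexicographically positive. For a highest weight vector $f$ the sum
is $y^\lambda\varepsilon_\lambda(f)$, so $\varepsilon_\lambda\neq0$
by the injectivity of $\Psi$. For $b\in B_-$ we have
$\varepsilon_\lambda(bf)=\lambda(b)\varepsilon_\lambda(f)$. Hence
sending $f$ to the function $g\mapsto\varepsilon_\lambda(g^{-1}f)$ is
a nonzero $G$-map $W\to F_\lambda$, and so a bijection. Restricting
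to $U$ gives $\phi$. Finally, if $U_-v=v$ then evaluation at $v$
kills $\mathrm{Lie}(U_-)W$, which is the sum of the weight spaces
with $\mu\neq\lambda$.
\end{proof}

In particular, two highest weight vectors of the same weight in $R_k$
are proportional, so $R_k$ is multiplicity free. Put
$$\Gamma=\{(\lambda,k)\mid V_\lambda\text{ occurs in }R_k\}.$$
This is a semi-group, since highest weight vectors can be multiplied.
If $X$ is horospherical, $\Gamma$ is exactly the set of exponents of
$(y,t)$ that occur in $\Psi(R)$. As $R_1$ generates $R$, it follows
that {\it $\Gamma$ is then generated by its elements of degree
$k=1$}. For other spherical $X$, the semi-group $\Gamma$ is finitely
generated because the algebra of $U$-invariants of a finitely
generated $G$-algebra is finitely generated
\cite[Theorem 9.4]{Gr}.

The {\it moment polytope} $\Phi(X)$ is the slice at $k=1$ of the
convex cone spanned by $\Gamma$ (compare \cite[Remark 3.2]{Ka1}). Let
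$L$ be the group generated by $\Gamma$. The lattice
$M=\{\mu\mid(\mu,0)\in L\}$ consists of the weights of the rational
$B$-eigenfunctions on $X$, and its rank $r$ is the {\it rank} of $X$.

Since $X$ is normal, the integral closure of $R$ is
$\bar R=\bigoplus_{k\geq0} H^0(X,\mathcal O(k))$, and $R_k=\bar R_k$
for all large $k$ \cite[Exercise II.5.14]{Ha}. One says that $X$ is
{\it projectively normal} if $R=\bar R$.

\begin{Lem}\label{lem-saturated}
If $R_k=\bar R_k$, then every $(\lambda,k)\in L$ with
$\lambda\in k\Phi(X)$ belongs to $\Gamma$.
\end{Lem}
\begin{proof}
Identify $R$ with $\Psi(R)$. As $(\lambda,k)\in L$, the monomial
$t^ky^\lambda$ is a quotient of two highest weight vectors. So it is
a $B$-eigenvector of weight $\lambda$ in the fraction field of $R$. A
positive multiple of $(\lambda,k)$ lies in $\Gamma$, so a power of
$t^ky^\lambda$ lies in $R$. Thus $t^ky^\lambda\in\bar R_k=R_k$.
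\end{proof}

\section{Patterns and the Newton polytope}\label{sec-polytope}
\begin{Def}
A {\it pattern} of size $n$ is an array of non-negative real numbers
with rows $\lambda,\eta,\theta,\eta',\theta',\ldots$ of lengths
$n,n,n-1,n-1,\ldots,1,1$, in which each row interlaces the one
before:
$$\lambda_1\geq\eta_1\geq\lambda_2\geq\cdots\geq\lambda_n\geq\eta_n,
\qquad
\eta_1\geq\theta_1\geq\eta_2\geq\cdots\geq\theta_{n-1}\geq\eta_n,$$
and so on. The patterns with a given top row $\lambda$ form the
{\it Gelfand-Cetlin polytope} $\Delta_\lambda\subset\R^d$.
\end{Def}

Following Okounkov, we attach to a pattern an {\it exponent}
$p=(p_{ij})$, indexed like the variables $x_{ij}$. Its first row is
\begin{equation}\label{equ-p}
p_{1,2n+1-j}=\lambda_j-\eta_j\quad(1\leq j\leq n),\qquad
p_{1,j+1}=\theta_j-\eta_{j+1}\quad(1\leq j<n).
\end{equation}
Its other rows form the exponent $p'$ of the pattern
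$(\theta,\eta',\ldots)$ of size $n-1$, with both indices raised by
one. Given $\lambda$ and $p$, these equations can be solved for
$\eta,\theta,\ldots$ in turn. So passing from a pattern to
$(p,\lambda)$ is a linear change of coordinates which is invertible
over $\Z$. Let $\Delta'_\lambda$ be the set of exponents of the
points of $\Delta_\lambda$, and put
$P_\lambda=\Delta'_\lambda\cap\Z^d$.

\begin{Def}
The {\it Newton polytope} $\Delta(X)$ is the set of patterns with top
row in $\Phi(X)$. In the new coordinates it becomes
$$\Delta'(X)=\{(p,\lambda)\mid\lambda\in\Phi(X),\
p\in\Delta'_\lambda\}.$$
A point of the cone over $\Delta'(X)$ is {\it integral} if it lies in
$\Z^d\times L$.
\end{Def}

The interlacing inequalities are homogeneous, so the semi-group of
integral points of this cone is
\begin{equation}\label{equ-SX}
S(X)=\{(p,\lambda,k)\mid(\lambda,k)\in L,\ k\geq0,\
\lambda\in k\Phi(X),\ p\in P_\lambda\}.
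\end{equation}
The {\it toric variety of $\Delta(X)$} is $\Proj\C[S(X)]$, for the
grading by $k$.

We need two well-known properties of patterns. The first is the
decomposition into level sets \cite{St,Hi}. Write
$\omega_h=(1,\ldots,1,0,\ldots,0)$, with $h$ ones. Each dominant
weight is a sum of the weights $\omega_1,\ldots,\omega_n$ with unique
multiplicities.

\begin{Lem}\label{lem-levels}
If $\lambda=\omega_{h_1}+\cdots+\omega_{h_s}$, then
$P_\lambda=P_{\omega_{h_1}}+\cdots+P_{\omega_{h_s}}$. Consequently
$P_{\lambda+\mu}=P_\lambda+P_\mu$ for all dominant $\lambda,\mu$.
\end{Lem}
\begin{proof}
A sum of patterns is a pattern. Conversely, take an integral pattern
with top row $\lambda$. For $c=1,\ldots,\lambda_1$, replace the
entries $\geq c$ by $1$ and the others by $0$. The resulting arrays
are patterns, and they add up to the given one. By the uniqueness
above, their top rows are the $\omega_{h_i}$.
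\end{proof}

The second property is Zhelobenko's count \cite{Zh}:
\begin{equation}\label{equ-count}
\#P_\lambda=\dim V_\lambda.
\end{equation}

\begin{Rem}
For completeness we recall the standard summation which reduces
(\ref{equ-count}) to Weyl's dimension formula. Put
$a_j=\lambda_j+n+1-j$, $b_j=\eta_j+n+\frac12-j$,
$c_j=\theta_j+n-j$ and $a_{n+1}=0$. For integral patterns,
interlacing means $a_j>b_j>a_{j+1}$ and $b_j>c_j>b_{j+1}$. Weyl's
formula \cite[\S24.2]{FH} reads $\dim V_\lambda=\det(a_j^m/m!)$, with
columns $m=2n-1,\ldots,3,1$. Let $Q_m(z)=z^m/m!+\cdots$ be a
polynomial of the parity of $m$ with
$Q_m(z+\frac12)-Q_m(z-\frac12)=z^{m-1}/(m-1)!$.

By induction on $n$, there are $\det(c_j^m/m!)$ integral patterns
with top row $\theta$, where $m=2n-3,\ldots,3,1$. Summing over the
$c_j$ gives $\det(Q_m(b_j)-Q_m(b_{j+1}))$ with $m=2n-2,\ldots,4,2$.
By row and column operations this equals the $n\times n$ determinant
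$\det(b_j^m/m!)$ with $m=2n-2,\ldots,2,0$. Summing over the $b_j$
gives $\det(Q_m(a_j)-Q_m(a_{j+1}))$ with $m=2n-1,\ldots,3,1$. These
$Q_m$ are odd, so $Q_m(a_{n+1})=0$, and row and column operations
give $\det(a_j^m/m!)$.
\end{Rem}

\section{Initial terms of minors and of irreducible $G$-modules}
\label{sec-initial}
List the coordinates on $U$ row by row, reading each row from right
to left:
$$x_{1,2n},\ x_{1,2n-1},\ \ldots,\ x_{12},\quad
x_{2,2n-1},\ \ldots,\ x_{23},\quad\ldots,\quad x_{n,n+1}.$$
In Okounkov's term order, $x^p\succ x^q$ if $p$ is {\it smaller} than
$q$ at the first place in this list where they differ. Thus a
monomial which avoids an initial segment of the list is larger than
every monomial which does not. This gives the following rule, for any
$a\geq1$.
\begin{itemize}
\item[$(*)$] Setting $x_{1j}=0$ for all $j>a$ does not change the
initial term of a polynomial, provided the result is nonzero.
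\end{itemize}

For $I\subset\{1,\ldots,2n\}$ with $|I|=h\leq n$, let $D_I$ be the
minor of $u\in U$ in the rows $I$ and the last $h$ columns, with
$D_\emptyset=1$. Multiplying a matrix on the right by $b\in B_-$
multiplies this minor by the last $h$ diagonal entries of $b$, whose
product is $\omega_h(b)^{-1}$. Hence $D_I\in E_{\omega_h}$.

\begin{Lem}\label{lem-minors}
For $0\leq h\leq n$ and $p\in P_{\omega_h}$, there is a set $I$ with
$|I|=h$ and $\In(D_I)=x^p$.
\end{Lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In the pattern
with exponent $p$, the rows $\eta$ and $\theta$ consist of ones
followed by zeros. Let them contain $l$ and $m$ ones respectively.
Then $l\in\{h,h-1\}$, $m\in\{l,l-1\}$ and $m<n$. By (\ref{equ-p}) we
have $x^p=\alpha\beta x^{p'}$, where
$$\alpha=\begin{cases}x_{1,2n+1-h}&\text{if }l=h-1,\\
1&\text{otherwise,}\end{cases}\qquad
\beta=\begin{cases}x_{1,l+1}&\text{if }m=l>0,\\
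1&\text{otherwise.}\end{cases}$$
Removing the outer rows and columns of $u$ leaves the general upper
unitriangular matrix of $\SP(2n-2,\C)$, with coordinates $x_{ij}$,
$i\geq2$. So by induction there is a set
$K\subset\{2,\ldots,2n-1\}$ of size $m$ such that the minor $D'$ of
$u$ in the rows $K$ and the columns $2n-m,\ldots,2n-1$ has
$\In(D')=x^{p'}$. This minor does not involve the $x_{1j}$.

{\it Step 1: there is $J\subset\{2,\ldots,2n\}$ with $|J|=l$ and
$\In(D_J)=\beta x^{p'}$.} If $m=l-1$, take $J=K\cup\{2n\}$. The last
row of $u$ is $(0,\ldots,0,1)$, so $D_J=D'$. If $m=l=0$, take
$J=\emptyset$. If $m=l>0$, take $J=K$ and set $x_{1j}=0$ for $j>l+1$.
The first row of $u$ is skew-orthogonal to each row $i\in K$. As
$l+1\leq n$, this now says
$$u_{i,2n}=-x_{12}\,u_{i,2n-1}-\cdots-x_{1,l+1}\,u_{i,2n-l}.$$
Substitute this in the last column of $D_J$. Every term except the
final one repeats another column of $D_J$. So $D_J$ becomes
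$\pm x_{1,l+1}D'$, and $(*)$ applies.

{\it Step 2: the choice of $I$.} If $l=h$, take $I=J$. If $l=h-1$,
take $I=\{1\}\cup J$ and set $x_{1j}=0$ for $j>2n+1-h$. The first row
of $D_I$ becomes $(\alpha,0,\ldots,0)$, so $D_I$ and $\alpha D_J$
become equal. They do not become zero: the monomial
$\alpha\beta x^{p'}$ of $\alpha D_J$ survives, because
$l+1<2n+1-h$. By $(*)$, $\In(D_I)=\In(\alpha D_J)=x^p$.
\end{proof}

For example, let $n=h=2$ and write
$$u=\begin{pmatrix}1&a&b&e\\0&1&c&b-ac\\0&0&1&-a\\0&0&0&1
\end{pmatrix}.$$
The list of variables is $e,b,a,c$. The five patterns give the
monomials $1,c,b,ab,abc$. These are the initial terms of $D_{34}=1$,
$D_{24}=c$, $D_{14}=b$, $D_{13}=-ab-e$ and $D_{12}=-abc+b^2-ce$.

\begin{Th}[Okounkov]\label{thm-Okounkov}
For every dominant weight $\lambda$ we have
$\In(E_\lambda)=P_\lambda$.
\end{Th}
\begin{proof}
Write $\lambda=\omega_{h_1}+\cdots+\omega_{h_s}$. By Lemmas
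\ref{lem-levels} and \ref{lem-minors}, each $p\in P_\lambda$ is the
initial term of a product $D_{I_1}\cdots D_{I_s}$ with $|I_i|=h_i$.
This product lies in $E_\lambda$, so
$P_\lambda\subset\In(E_\lambda)$. Both sets have $\dim V_\lambda$
elements, by (\ref{equ-dim}) and (\ref{equ-count}).
\end{proof}

\section{Main Theorem}\label{sec-main}
Order the monomials $x^py^\mu t^k$ of $A$ first by $k$, then
lexicographically by $\mu$, and then by Okounkov's order on $x^p$. We
identify $R$ with $\Psi(R)\subset A$.

\begin{Th}\label{thm-main}
Let $G=\SP(2n,\C)$, and let $R$ be the homogeneous coordinate ring of
a projective horospherical $G$-variety $X\subset\PP(V)$.
\begin{itemize}
\item[(i)] $R$ lies in a Laurent polynomial subalgebra
$\C[x_1,\ldots,x_d,z_1^{\pm1},\ldots,z_r^{\pm1},s]$ of $A$, where
$d=\frac12(\dim G-\rank G)$ and $r=\rank X$.
\item[(ii)] $R$ has a SAGBI basis consisting of linear forms, and its
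semi-group of initial terms is
\begin{equation}\label{equ-S}
S=\{(p,\lambda,k)\mid(\lambda,k)\in\Gamma,\
p\in\Delta'_\lambda\cap\Z^d\}.
\end{equation}
\item[(iii)] If $X$ is projectively normal, $S$ is the semi-group
$S(X)$ of integral points in the cone over $\Delta'(X)$. In any case
$S\subset S(X)$, with equality in all large degrees.
\end{itemize}
Statements (ii) and (iii) hold for every spherical $X$, with
homogeneous elements in place of linear forms.
\end{Th}
\begin{proof}
(i) Choose a basis $\mu_1,\ldots,\mu_r$ of $M$ and an element
$(\nu,1)\in\Gamma$, and put $z_i=y^{\mu_i}$ and $s=ty^\nu$. For
$(\lambda,k)\in\Gamma$ we have $t^ky^\lambda=s^ky^{\lambda-k\nu}$
with $\lambda-k\nu\in M$. Now apply Proposition \ref{prop-Psi}.

(ii) Let $X$ be spherical. By Proposition \ref{prop-Psi} and Theorem
\ref{thm-Okounkov}, the summand $V_\lambda\subset R_k$ has the set of
initial terms $P_\lambda\times\{(\lambda,k)\}$. These sets are
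disjoint for different summands. So the initial term of any element
of $R$ is that of one of its components, and (\ref{equ-S}) follows.

Take a finite generating set of $\Gamma$, of degree one if $X$ is
horospherical. Since $P_{\lambda+\mu}=P_\lambda+P_\mu$, the finitely
many points of $S$ lying over it generate $S$. Homogeneous elements
of $R$ with these initial terms form a SAGBI basis, by Remark
\ref{rem-subduction}.

(iii) Compare (\ref{equ-S}) with (\ref{equ-SX}), using Lemma
\ref{lem-saturated}.
\end{proof}

\begin{Rem}\label{rem-compare}
We compare this with the wording of \cite[Theorem 6.1]{Ka1}. For
horospherical $X$, each summand of $R$ involves only one monomial in
$y$ and $t$. So (\ref{equ-S}) does not depend on how the monomials in
$y$ are ordered, and it holds for the order of \cite{Ka1}. In that
paper, rank and integrality refer to a lattice $\Lambda'$ with the
property
$$R_k=\bigoplus_{\lambda\in k\Phi(X)\cap\Lambda'}V_\lambda
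\qquad\text{for all }k.$$
Whenever there is such a lattice, $\Psi$ takes values in
$\C[U]\otimes\C[\Lambda'][t]$, and (\ref{equ-S}) says that $S$ is the
set of points of $\Z^d\times\Lambda'\times\Z$ in the cone over
$\Delta'(X)$. This is exactly the statement made there.

Normality of $X$ alone is not enough for equality in all degrees. Let
$n=1$ and $X=\PP(\C^2\oplus\C)$, with coordinates $w_1,w_2,w_3$. Map
$X$ to $\PP^{11}$ by the quartic monomials whose degree in $w_1,w_2$
is not $2$. They include all the $w_i^3w_j$, so this is an embedding.
Here $R_1=V_0\oplus V_1\oplus V_3\oplus V_4$. The point
$(p,\lambda,k)=(0,2,1)$ lies in the group and in the cone generated
by $S$, but not in $S$. So $S$ is not the intersection of any lattice
with a convex cone.

If one prefers to work with the ring of sections $\bar R$, the proof
applies with $\Spec\bar R$ in place of the cone over $X$. It then
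gives a homogeneous SAGBI basis and $\In(\bar R)=S(X)$, with no
hypothesis of projective normality.
\end{Rem}

It remains to pass from a SAGBI basis to a flat family. The
construction is standard (see \cite{CHV}), and we include it since it
is short.

\begin{Cor}\label{cor-main}
Let $G=\SP(2n,\C)$ and let $X\subset\PP(V)$ be a projective spherical
$G$-variety. There is a flat projective family
$\pi:\mathcal X\to\C$ whose fibres over nonzero points are isomorphic
to $X$, and whose fibre over $0$ is the toric variety of $\Delta(X)$.
\end{Cor}
\begin{proof}
Let $f_1,\ldots,f_N$ be a SAGBI basis of homogeneous elements of
positive degree. It generates $R$, by subduction. Our order is
lexicographic up to the signs of the coordinates. So there is an
integral linear form $w$ on exponents which, for each $i$, is larger
on $\In(f_i)$ than on the other monomials of $f_i$. Let $\sigma$ be
the $\C[\tau^{\pm1}]$-algebra automorphism of $A[\tau^{\pm1}]$ which
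multiplies the monomial of $A$ with exponent $e$ by $\tau^{-w(e)}$.
Then $g_i=\tau^{w(\In f_i)}\sigma(f_i)$ lies in $A[\tau]$, and at
$\tau=0$ it is a nonzero multiple of $\In(f_i)$.

Let $\mathcal R=\C[\tau,g_1,\ldots,g_N]$, graded by the degree in
$t$. We have $\mathcal R[\tau^{-1}]=\sigma(R[\tau^{\pm1}])$. Each
$\mathcal R_k$ is a finitely generated torsion free
$\C[\tau]$-module, hence free, and its rank is $\dim R_k$. Setting
$\tau=0$ gives a surjection $\mathcal R/\tau\mathcal R\to\C[S]$. By
(\ref{equ-dim}) both sides have dimension $\dim R_k$ in degree $k$,
so it is an isomorphism. Thus $\mathcal X=\Proj\mathcal R$ is flat
over $\C$, with fibre $X$ over $\tau\neq0$ and fibre $\Proj\C[S]$
over $0$. Since $\Proj$ depends only on large degrees, Theorem
\ref{thm-main}(iii) gives $\Proj\C[S]=\Proj\C[S(X)]$.
\end{proof}

\end{document}
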